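\documentclass{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Est}{\textsc{Estimate}}

\title{Learning-Augmented Streaming Algorithms for Boolean Max-CSPs\\ via Uniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider estimating the value of a Boolean Max-$k$CSP in a single pass, given an oracle that reports each bit of an optimal assignment correctly with probability $1/2+\eps$, independently. Dong, Peng, Vakilian, Velusamy, and Xu [arXiv 2026] proved that a $(1-\eta)$-approximation is possible with a number of words that is independent of the number $n$ of variables in insertion-only streams, and polylogarithmic in $n$ in dynamic streams. We give a short proof of their theorem in full. Our algorithms keep only the number of constraints and a uniform sample of them. They evaluate the sample while using each prediction at most once, so that one application of Azuma's inequality controls both the sampling error and the oracle's noise. For $k=2$ we recover the polynomial space bound. For $k\ge3$ we improve the insertion-only bound, at constant success probability, from $\exp(O(k^3\eps^{-2k}\eta^{-2}))$ to $(\eps\eta)^{-O(k^2/\eta)}$ words.
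\end{abstract}

\tableofcontents

\section{Introduction}

In a maximum constraint satisfaction problem (\textsc{Max-CSP}), we are given constraints on a few variables each and want to satisfy as many as possible. \textsc{Max-Cut} and \textsc{Max-Dicut} are basic examples. In the \emph{streaming} version, the constraints arrive one at a time, and an algorithm with little memory must estimate the optimum. This is provably hard. Already for \textsc{Max-Cut}, any constant improvement over the trivial ratio $1/2$ requires space linear in the number $n$ of variables~\cite{KK19}.

\emph{Learning-augmented algorithms} try to avoid such barriers with the help of unreliable hints. In the model of \emph{$\eps$-accurate predictions}~\cite{CdGLP24,GMM25}, an oracle holds a noisy copy of an optimal assignment, in which each bit is correct with probability $1/2+\eps$. Dong, Peng, and Vakilian~\cite{DPV25} used this oracle to obtain a $(1/2+\Omega(\eps^2))$-approximation for streaming \textsc{Max-Cut} in $\poly(1/\eps)$ words.

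The closest work to this paper is that of Dong, Peng, Vakilian, Velusamy, and Xu~\cite{DPVVX26}. They showed that the same oracle gives a ratio arbitrarily close to $1$ for every Boolean \textsc{Max-CSP}. Theirs is the only earlier proof we know. Here we derive their theorem from a single short lemma about uniform samples.

\subsection{Our results}

We prove the following statement, which is the main theorem of~\cite{DPVVX26}. As in that work, the algorithm knows $\eps$.

\begin{theorem}[{\cite[Theorem 1.1]{DPVVX26}}]\label{thm:main}
Fix a predicate $f:\{-1,1\}^k\to\{0,1\}$ and parameters $\eps\in(0,\frac12]$ and $\delta,\eta\in(0,1)$. There is a single-pass algorithm that, for every $\textsc{Max-}k\textsc{CSP}(f)$ instance equipped with an $\eps$-accurate oracle, returns a $(1-\eta)$-approximation of the optimum with probability at least $1-\delta$. It uses $S$ words in insertion-only streams and $S\cdot\poly(\log n)$ words in dynamic streams, where
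\begin{enumerate}
\item[(1)] $S=\poly(1/\eps,1/\delta,1/\eta)$ if $k=2$;
\item[(2)] $S=\exp(\poly(k,1/\eps^k,1/\eta,\log(1/\delta)))$ if $k\ge3$.
\end{enumerate}
\end{theorem}

\textbf{Comparison to previous learning-augmented algorithms.}
The proof in~\cite{DPVVX26} first reduces to \textsc{Max-$k$AND}. It then separates variables by degree, using a fixed threshold for $k=2$ and an adaptive one for $k\ge3$, and analyzes an offline estimator in each case. Finally, it reconstructs each estimator from CountMin sketches and tracks the resulting errors in both streaming models.

Our algorithms work directly with $f$, never estimate a degree, and store only a counter and a uniform sample. The two parts of Theorem~\ref{thm:main} are two ways of applying Lemma~\ref{lem:key}, and the streaming model affects only how the sample is drawn.

The shorter proof also gives a better bound for $k\ge3$. In insertion-only streams we use
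\[
(\eps\eta)^{-O(k^2/\eta)}\log(2/\delta)\quad\text{words, compared with}\quad \exp\!\big(O(k^3\eps^{-2k}\eta^{-2}\log(16/\delta))\big)
\]
in~\cite[Section 5.2]{DPVVX26}. For fixed $k$ and $\eta$, the dependence on $1/\eps$ thus drops from exponential to polynomial. The authors of~\cite{DPVVX26} also observe that a close estimate of $\eps$ is enough, and that $4$-wise independent predictions are enough when $k=2$. Appendix~\ref{app:oracle} recovers both observations.

\textbf{Comparison to previous classical algorithms.}
Without predictions, every integrality gap of the basic linear program gives a linear-space lower bound for single-pass algorithms~\cite{STV26}, and the ratio of that program can be approached in sublinear space~\cite{ABF26}. Our proof shows that, with predictions, a constant number of random constraints suffices for any constant ratio below $1$.

\subsection{Related work}

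\textbf{Streaming CSPs.}
Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV24} characterized the approximability of all finite CSPs by small sketches. We refer to the surveys~\cite{Sud22,Sin25} for the wider area.

\textbf{Learning-augmented algorithms.}
Cohen-Addad et al.~\cite{CdGLP24} and Ghoshal, Makarychev, and Makarychev~\cite{GMM25} use noisy predictions to find good assignments in polynomial time. The rescaling of the predictions by $1/(2\eps)$ appears in~\cite{CdGLP24}. We take three further ideas from~\cite{DPVVX26}, the last two of which have precursors in~\cite{DPV25}:
\begin{itemize}
\item substituting the rescaled predictions into the constraints to get an unbiased estimate;
\item optimizing over a small set of variables found by sampling constraints;
\item for $k=2$, using the fact that a large simple instance has few constraints inside any small set of variables.
\end{itemize}
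What we add is the rule that a prediction is never reused, together with the martingale analysis that this rule permits.

\textbf{Sampling and layering.}
Exhaustive search over a small random set of variables is familiar from dense CSPs~\cite{AKK99}, where Mathieu and Schudy~\cite{MS08} also used martingales. Giving up the cheapest of many disjoint layers is Baker's shifting argument~\cite{Bak94}. In our proof it takes the place of the harmonic-series argument of~\cite{DPVVX26}.

\section{Preliminaries}

\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$ and identify variables with their indices. The set of variables of a constraint $C$ is $V(C)$, and the set of variables in a sequence $F$ of constraints is $V(F)$. A constraint $C$ \emph{meets} a set $M\subseteq[n]$ if $V(C)\cap M\ne\emptyset$. The number of constraints containing the variable $i$ is $\deg(i)$.

\subsection{Problem definitions}

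\begin{problem}[Boolean $\textsc{Max-}k\textsc{CSP}(f)$]
A \emph{constraint} is a pair $C=(\mathbf j,\mathbf b)$, where $\mathbf j\in[n]^k$ has distinct entries and $\mathbf b\in\{-1,1\}^k$. An assignment $\sigma\in\{-1,1\}^n$ \emph{satisfies} $C$ if $f(b_1\sigma_{j_1},\dots,b_k\sigma_{j_k})=1$. An instance is a set $\Psi$ of $m$ constraints. For $\Phi\subseteq\Psi$, let $\val_\Phi(\sigma)$ be the number of constraints of $\Phi$ that $\sigma$ satisfies. The quantity to be estimated is $\opt=\max_\sigma\val_\Psi(\sigma)$.
\end{problem}

As in~\cite{DPVVX26}, instances are unweighted and have no repeated constraints. In particular, when $k=2$, at most $8$ constraints involve any given pair of variables. We assume $m>0$ and $f\not\equiv0$, since otherwise the answer is $0$.

\textbf{Streaming model.}
An insertion-only stream lists the constraints of $\Psi$ in an arbitrary order. A dynamic stream may also delete constraints that are present, and $\Psi$ is the set left at the end. A word has $\Theta(\log n)$ bits.

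\textbf{Prediction model.}
An optimal assignment $\sigma^*$ is fixed. The oracle gives access to independent labels $Y_1,\dots,Y_n\in\{-1,1\}$ with $\Pr[Y_i=\sigma_i^*]=\frac12+\eps$. Repeating a query returns the same label.

\textbf{Problem statement.}
A $(1-\eta)$-approximation is a number in $[(1-\eta)\opt,\opt]$. Until Section~\ref{sec:stream}, our algorithms are given $m$ and some samples. A \emph{sample of size $s$} is a sequence of $s$ independent uniformly random constraints of $\Psi$. Different samples are independent of one another and of the labels.

\subsection{Evaluating constraints at real points}

For a constraint $C=(\mathbf j,\mathbf b)$ and $x\in\mathbb R^n$, let
\[
C(x)=\sum_{a\in f^{-1}(1)}\ \prod_{\ell=1}^k\frac{1+a_\ell b_\ell x_{j_\ell}}2 .
\]
For an assignment $\sigma$, the value $C(\sigma)$ is $1$ if $\sigma$ satisfies $C$ and $0$ otherwise. Throughout, we use
\[
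B=(2\eps)^{-k},\qquad \gamma=\frac{\eta}{2^{k+3}},\qquad K=\left\lceil\frac{8B^2}{\gamma^2}\right\rceil=\left\lceil\frac{512}{\eps^{2k}\eta^2}\right\rceil .
\]

\begin{fact}\label{fact:basic}
The following hold.
\begin{enumerate}
\item[(i)] If $x$ is a random vector with independent coordinates, then $\E[C(x)]=C(\E[x])$.
\item[(ii)] If $|x_i|\le1/(2\eps)$ for all $i$, then $|C(x)|\le B$.
\item[(iii)] $\gamma m\le\eta\,\opt/8$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) holds because the factors of each product involve distinct variables. For (ii), take absolute values and sum over all $a\in\{-1,1\}^k$ to get
\[
|C(x)|\le\prod_{\ell=1}^k\frac{|1+x_{j_\ell}|+|1-x_{j_\ell}|}{2}=\prod_{\ell=1}^k\max\{1,|x_{j_\ell}|\}\le B.
\]
For (iii), a uniformly random assignment satisfies each constraint with probability at least $2^{-k}$, so $\opt\ge m/2^k$.
\end{proof}

\section{Technical overview}

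The vector $Y/(2\eps)$ has independent coordinates and mean $\sigma^*$. So evaluating a random constraint at this vector gives an unbiased estimate of $\opt/m$. Averaging many such estimates need not help, because a variable that lies in many sampled constraints contributes the same noisy label to all of them.

\textbf{Using each prediction once.}
We go through the sample in order. The first time a variable appears, it gets its rescaled label. On every later appearance, it gets the value $1$. Each term now involves only fresh randomness, so the errors are martingale differences. Moreover, the conditional mean of each term is the normalized value of a genuine assignment, namely $\sigma^*$ with the variables seen so far reset to $1$. This value can never exceed $\opt/m$.

\textbf{Protecting a small set of variables.}
Resetting a variable of high degree can lose much of the value. We therefore exempt a set $H$ of variables from the rule and try all $2^{|H|}$ assignments to it. A sample whose size is a large constant multiple of $|H|$ pays for the union bound. The only remaining loss comes from the sampled variables outside $H$.

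\textbf{Choosing the set.}
For general $k$, we take $J$ samples of geometrically growing sizes, and evaluate each with $H$ equal to the set of variables of all earlier samples. The $J$ sets of newly seen variables are disjoint, so one of them meets at most a $k/J$ fraction of the satisfied constraints. We need not know which one. No round overestimates by much, so we return the largest estimate.

For $k=2$, one set $H$ is enough. The constraints that avoid $H$ need no union bound, so we estimate their value from a small sample, whose variables outside $H$ have little total degree. The constraints that meet $H$ need a large sample, but only a bounded number of them join $H$ to another sampled variable.

\section{Our estimator}\label{sec:est}

Algorithm~\ref{alg:est} estimates the contribution of a subset $\Phi\subseteq\Psi$. It needs to test membership in $\Phi$ only for sampled constraints, and it needs $x^{(t)}$ only on $V(C_t)$.

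\begin{algorithm}[ht]
\caption{$\Est(\Phi,H,F)$}\label{alg:est}
\begin{algorithmic}[1]
\Require A subset $\Phi\subseteq\Psi$, a set $H\subseteq[n]$, a sample $F=(C_1,\dots,C_s)$
\For{each $\tau\in\{-1,1\}^H$}
  \For{$t=1,\dots,s$}
    \State $x^{(t)}_i\gets\begin{cases}\tau_i&\text{if } i\in H,\\ 1&\text{if } i\in V(C_1,\dots,C_{t-1})\setminus H,\\ Y_i/(2\eps)&\text{otherwise}\end{cases}$
    \State $X_t\gets C_t(x^{(t)})$ if $C_t\in\Phi$, and $X_t\gets0$ otherwise
  \EndFor
  \State $A(\tau)\gets\frac ms\sum_{t=1}^sX_t$
\EndFor
\State \Return $\max_\tau A(\tau)$
\end{algorithmic}
\end{algorithm}

Let $\sigma[\tau]$ be the assignment that equals $\tau$ on $H$ and $\sigma^*$ elsewhere.

\begin{lemma}\label{lem:key}
Fix $\Phi\subseteq\Psi$, $H\subseteq[n]$, and $L>0$, and let $F$ be a sample of size $s\ge K(|H|+L)$. With probability at least $1-2e^{-L}$ over $F$ and the labels, the following holds for every $\tau\in\{-1,1\}^H$. There are assignments $\sigma^{(1)},\dots,\sigma^{(s)}\in\{-1,1\}^n$, each differing from $\sigma[\tau]$ only on $V(F)\setminus H$, such that
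\[
\left|A(\tau)-\frac1s\sum_{t=1}^s\val_\Phi(\sigma^{(t)})\right|\le\gamma m .
\]
\end{lemma}

\begin{proof}
Fix $\tau$. Let $\sigma^{(t)}$ be $\sigma[\tau]$ with the variables in $V(C_1,\dots,C_{t-1})\setminus H$ reset to $1$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by $C_1,\dots,C_t$ and the labels of their variables. Then $\mathcal F_t$ determines $X_t$, and $\mathcal F_{t-1}$ determines $\sigma^{(t)}$.

Condition on $\mathcal F_{t-1}$. The vector $x^{(t)}$ involves only labels that have not been revealed. Hence its coordinates are independent, and its mean is $\sigma^{(t)}$ because $\E[Y_i]=2\eps\sigma_i^*$. The constraint $C_t$ is uniform in $\Psi$ and independent of $x^{(t)}$. By Fact~\ref{fact:basic}(i),
\begin{equation}\label{eq:mean}
\E[X_t\mid\mathcal F_{t-1}]=\frac1m\sum_{C\in\Phi}C(\sigma^{(t)})=\frac{\val_\Phi(\sigma^{(t)})}m .
\end{equation}
So the variables $D_t=X_t-\val_\Phi(\sigma^{(t)})/m$ are martingale differences, and $|D_t|\le B+1\le2B$ by Fact~\ref{fact:basic}(ii). Azuma's inequality (Theorem~\ref{thm:azuma}) gives
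\[
\Pr\left[\left|\frac1s\sum_{t=1}^sD_t\right|>\gamma\right]\le2\exp\left(-\frac{\gamma^2s}{8B^2}\right)\le2e^{-|H|-L}.
\]
A union bound over the $2^{|H|}$ choices of $\tau$ completes the proof.
\end{proof}

\section{Our algorithm for \textsc{Max-$2$CSP}}\label{sec:two}

Set
\begin{gather*}
L=\lceil\ln(6/\delta)\rceil,\qquad s_1=KL,\qquad s_0=\left\lceil\frac{6s_1}{\gamma\delta}\right\rceil,\qquad s_2=K(2s_0+L),\\
m_0=\left\lceil\frac{32s_0s_2}{\gamma}\right\rceil,\qquad s_3=\lceil m_0\ln(m_0/\delta)\rceil .
\end{gather*}

\begin{algorithm}[ht]
\caption{Estimating the \textsc{Max-$2$CSP} value}\label{alg:two}
\begin{algorithmic}[1]
\Require The number $m$, and samples $F_0,F_1,F_2,F_3$ of sizes $s_0,s_1,s_2,s_3$
\If{$m\le m_0$} \Return the optimum of the set of distinct constraints in $F_3$
\EndIf
\State $H\gets V(F_0)$
\State Let $\Phi_2$ be the set of constraints that meet $H$, and let $\Phi_1=\Psi\setminus\Phi_2$.
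\State $A_1\gets\Est(\Phi_1,\emptyset,F_1)$ and $A_2\gets\Est(\Phi_2,H,F_2)$
\State \Return $A_1+A_2-4\gamma m$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:two}
For $k=2$, Algorithm~\ref{alg:two} returns a $(1-\eta)$-approximation with probability at least $1-\delta$. Its samples have total size $\poly(1/\eps,1/\delta,1/\eta)$.
\end{theorem}

\begin{proof}
The size bound is immediate from the parameters. If $m\le m_0$, then $F_3$ misses some constraint with probability at most $m(1-1/m)^{s_3}\le m_0e^{-s_3/m_0}\le\delta$, and otherwise the answer is exact. Assume now that $m>m_0$.

Given $F_0$, the sets $H,\Phi_1,\Phi_2$ are fixed and $|H|\le2s_0$. So Lemma~\ref{lem:key} applies to both calls of $\Est$, and fails for each with probability at most $\delta/3$. We bound the number of constraints that the reset variables can affect in each call.

\emph{Constraints that avoid $H$.} With $p_i=\deg(i)/m$, we have
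\[
\Pr[i\in V(F_1)\setminus H]\le s_1p_i(1-p_i)^{s_0}\le s_1p_ie^{-p_is_0}\le s_1/s_0 .
\]
The degrees sum to $2m$, so the expected total degree of $V(F_1)\setminus H$ is at most $2ms_1/s_0\le\gamma\delta m/3$. By Markov's inequality, it is at most $\gamma m$ except with probability $\delta/3$. In that case at most $\gamma m$ constraints of $\Phi_1$ meet $V(F_1)$, and Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:one}
\big|A_1-\val_{\Phi_1}(\sigma^*)\big|\le2\gamma m .
\end{equation}

\emph{Constraints that meet $H$.} A constraint of $\Phi_2$ that meets $V(F_2)\setminus H$ has one variable in that set and the other in $H$. There are at most $8\cdot2s_2\cdot2s_0\le\gamma m$ such constraints. Lemma~\ref{lem:key} therefore gives
\begin{equation}\label{eq:two}
\Big|A_2-\max_\tau\val_{\Phi_2}(\sigma[\tau])\Big|\le2\gamma m .
\end{equation}

Both bounds hold with probability at least $1-\delta$. Since the constraints of $\Phi_1$ do not depend on $\tau$,
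\[
\val_{\Phi_1}(\sigma^*)+\max_\tau\val_{\Phi_2}(\sigma[\tau])=\max_\tau\val_\Psi(\sigma[\tau])=\opt .
\]
By (\ref{eq:one}) and (\ref{eq:two}), the output lies in $[\opt-8\gamma m,\opt]$. Fact~\ref{fact:basic}(iii) gives $8\gamma m\le\eta\,\opt$.
\end{proof}

\section{Our algorithm for \textsc{Max-$k$CSP} with $k\ge3$}\label{sec:general}

In this section, set
\[
J=\lceil2k/\eta\rceil,\qquad L=\lceil\ln(2J/\delta)\rceil,\qquad s_j=KL(1+kK)^{j-1}\quad\text{for } j\in[J].
\]

\begin{algorithm}[ht]
\caption{Estimating the \textsc{Max-$k$CSP} value}\label{alg:general}
\begin{algorithmic}[1]
\Require The number $m$, and samples $F_1,\dots,F_J$ of sizes $s_1,\dots,s_J$
\For{$j=1,\dots,J$}
  \State $H_j\gets\bigcup_{i<j}V(F_i)$
  \State $A_j\gets\Est(\Psi,H_j,F_j)$
\EndFor
\State \Return $\max_jA_j-\gamma m$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:general}
For every $k\ge1$, Algorithm~\ref{alg:general} returns a $(1-\eta)$-approximation with probability at least $1-\delta$. Its samples have total size at most $(\eps\eta)^{-O(k^2/\eta)}\log(2/\delta)$.
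\end{theorem}

\begin{proof}
The total size is at most $L(1+kK)^J$, and $1+kK\le(\eps\eta)^{-O(k)}$. This gives the size bound.

Summing a geometric series, we get
\[
|H_j|+L\le k\sum_{i<j}s_i+L=L(1+kK)^{j-1}=s_j/K .
\]
So Lemma~\ref{lem:key} applies to the $j$-th call, conditionally on $F_1,\dots,F_{j-1}$. With probability at least $1-2Je^{-L}\ge1-\delta$, its conclusion holds for all $J$ calls. Assume that it does.

No assignment has value above $\opt$, so $A_j\le\opt+\gamma m$ for every $j$. Hence the output is at most $\opt$.

The sets $M_j=V(F_j)\setminus H_j$ are pairwise disjoint, so each constraint meets at most $k$ of them. Thus some $M_j$ is met by at most $k\,\opt/J\le\eta\,\opt/2$ of the constraints that $\sigma^*$ satisfies. For this $j$, let $\tau$ be the restriction of $\sigma^*$ to $H_j$. The assignments provided by Lemma~\ref{lem:key} then differ from $\sigma^*$ only on $M_j$, so each has value at least $(1-\eta/2)\opt$. By Fact~\ref{fact:basic}(iii), the output is at least
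\[
A_j-\gamma m\ge(1-\eta/2)\opt-2\gamma m\ge(1-\eta)\opt .\qedhere
\]
\end{proof}

\section{Streaming implementation: Proof of Theorem~\ref{thm:main}}\label{sec:stream}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Algorithm~\ref{alg:two} if $k=2$ and Algorithm~\ref{alg:general} otherwise, with $\delta/2$ in place of $\delta$. The total sample size $N$ does not depend on $n$ or $m$, so it is known before the stream begins. During the stream we maintain $m$ and $N$ independent samplers.

In an insertion-only stream, each sampler holds one constraint and replaces it by the $t$-th arrival with probability $1/t$. This gives exactly uniform samples in $O(kN)$ words.

In a dynamic stream, each sampler is an $\ell_0$-sampler (Theorem~\ref{thm:l0}) for the indicator vector of the current instance. Let $\xi$ be a small constant times $\delta/N$, and pad this vector with zeros to dimension $U=\max\{(2n)^k,\lceil1/\xi\rceil\}$. Each output is then within total variation distance $O(\xi)$ of a uniform constraint. Together, the outputs are within distance $\delta/2$ of the ideal samples, which adds at most $\delta/2$ to the failure probability. The samplers use $N\cdot\poly(k,\log n,\log(N/\delta))$ bits.

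After the stream, we query the labels of the at most $kN$ sampled variables and run the algorithm. Each exhaustive search holds one assignment to these variables at a time, so it needs $O(kN)$ words.\footnote{We count a real number computed from $\eps$ as one word. Nothing depends on this convention, since Appendix~\ref{app:eps} allows $\eps$ to be rounded to $O(k+\log(1/(\eps\eta)))$ bits. If the labels arrive attached to the constraints instead of through queries, we store them as part of each constraint, and $(2n)^k$ becomes $(4n)^k$.} The bounds on $N$ in Theorems~\ref{thm:two} and~\ref{thm:general} now give parts (1) and (2).
\end{proof}

\section{Conclusion}

With $\eps$-accurate predictions, the value of a Boolean \textsc{Max-CSP} can be estimated from a constant number of random constraints, and the streaming theorem of~\cite{DPVVX26} follows from this. We leave two questions open.
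\begin{enumerate}
\item For fixed $k\ge3$, must the space be exponential in $1/\eta$?
\item Is a constant-factor estimate of $\eps$ enough? This was asked in~\cite{DPVVX26}, and our estimator needs the same precision as theirs.
\end{enumerate}

\appendix

\section{Additional technical preliminaries}

Apart from elementary inequalities, the proof uses two standard results.

\begin{theorem}[Azuma's inequality~\cite{Azu67}]\label{thm:azuma}
Let $D_1,\dots,D_s$ be adapted to a filtration $(\mathcal F_t)$, with $\E[D_t\mid\mathcal F_{t-1}]=0$ and $|D_t|\le c$ for all $t$. Then for every $u>0$,
\[
\Pr\left[\left|\sum_{t=1}^sD_t\right|>u\right]\le2\exp\left(-\frac{u^2}{2sc^2}\right).
\]
\end{theorem}

\begin{theorem}[$\ell_0$-sampling~{\cite[Theorem 2]{JST11}}]\label{thm:l0}
Let $\xi\in(0,\frac12]$. Suppose that a stream of insertions and deletions maintains a vector in $\{0,1\}^U$ whose final value is nonzero. There is a single-pass algorithm using $O(\log^2U\log(1/\xi))$ bits that fails with probability at most $\xi+O(U^{-2})$. Conditioned on not failing, it outputs each index with probability within $O(U^{-2})$ of that under the uniform distribution on the final support.
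\end{theorem}

\section{The algorithms under weaker assumptions on the oracle}\label{app:oracle}

Theorem~\ref{thm:main} does not depend on this appendix, which recovers two side remarks of~\cite{DPVVX26}.

\subsection{An estimated accuracy parameter}\label{app:eps}

Suppose that we know only a number $\eps'$ with $\eps\le\eps'\le\min\{\frac12,(1+2\gamma/k)\eps\}$. Any estimate with relative error at most a small constant times $\eta/(k2^k)$ gives such a number, after scaling it up slightly and truncating at $\frac12$.

Run the algorithms with $\eps'$ in place of $\eps$. A rescaled label now has mean $(\eps/\eps')\sigma_i^*$. This is also the mean of $\sigma_i^*$ when it is flipped with probability $(1-\eps/\eps')/2\le\gamma/k$. Independent flips at this rate affect a given constraint with probability at most $\gamma$. So by Fact~\ref{fact:basic}(i), the conditional mean in (\ref{eq:mean}) changes by at most $\gamma$ and stays in $[0,1]$. Lemma~\ref{lem:key} therefore holds with error $2\gamma m$. After doubling the terms subtracted in the last lines of Algorithms~\ref{alg:two} and~\ref{alg:general}, the same proofs give a $(1-2\eta)$-approximation.

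\subsection{Limited independence for \textsc{Max-$2$CSP}}

Let $k=2$, and suppose that the labels are only $4$-wise independent. Consider the variables $D_t$ in the proof of Lemma~\ref{lem:key}. For fixed $F$, the product $D_tD_{t'}$ involves at most four labels. So $\E[D_tD_{t'}]$ is the same as under full independence, where it vanishes for $t\ne t'$. Hence $D(\tau)=\frac1s\sum_tD_t$ satisfies $\E[D(\tau)^2]\le4B^2/s$ for every $\tau$.

As a function of $\tau$, $D$ is a multilinear polynomial of degree at most $2$, so it has at most $(|H|+1)^2$ monomials. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\max_\tau D(\tau)^2\le(|H|+1)^2\cdot2^{-|H|}\sum_\tau D(\tau)^2 .
\]
Markov's inequality now gives the conclusion of Lemma~\ref{lem:key} whenever $s\ge Ke^L(|H|+1)^2$. Thus Theorem~\ref{thm:two} holds with $s_1=\lceil Ke^L\rceil$ and $s_2=\lceil Ke^L(2s_0+1)^2\rceil$, with the formulas for $s_0$, $m_0$, and $s_3$ unchanged. All sizes remain polynomial.

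\end{document}
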